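\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\io}{\int_\Omega}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator*{\einf}{ess\,inf}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Large solutions with hyperbolic heat conduction]{Global large solutions for compressible Navier-Stokes equations with hyperbolic heat conduction in a slab}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider plane-symmetric flows of a viscous ideal gas between two insulated walls, with a heat flux that obeys the Cattaneo-Christov law. The relaxation coefficient is the one for which the thermodynamically consistent model keeps the classical internal energy. For every relaxation time and for data of arbitrary size, we construct a global entropy solution. Its density and temperature have positive upper and lower bounds on finite time intervals. We show that smooth data can produce thermal shocks, so that weak solutions cannot be avoided. We also prove weak-strong uniqueness, and first-order convergence to large solutions of the Navier-Stokes-Fourier system in the relaxation limit.\\
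{\bf Keywords}: Hyperbolic heat conduction; large data; global entropy solution; Glimm scheme; shock formation; relaxation limit\\
{\bf AMS classification code}: 35M13; 35L65; 35Q35; 76N10
\end{abstract}
\maketitle

\section{Introduction}

A compressible fluid with density $\rho$, velocity $u$, temperature $\theta$ and heat flux $q$ satisfies the balance laws
\begin{align}\label{1.1}
\begin{cases}
\partial_t\rho+\di(\rho u)=0,\\
\partial_t(\rho u)+\di(\rho u\otimes u)+\nabla p=\di S,\\
\partial_t\big(\rho(e+\frac12|u|^2)\big)+\di\big(\rho u(e+\frac12|u|^2)+pu+q-Su\big)=0.
\end{cases}
\end{align}
We take for $S$ the Newtonian stress with constant viscosity coefficients. Heat conduction is described by the law of Cattaneo \cite{Ca} and Christov \cite{Ch}, in the form used by Hu and Racke \cite{HR25}:
\begin{align}\label{1.2}
\tau(\theta)\rho\big(\partial_tq+u\cdot\nabla q-q\cdot\nabla u+(\di u)q\big)+q+\kappa(\theta)\nabla\theta=0.
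\end{align}
The equations of state that accompany \eqref{1.2} in \cite{HR25}, following \cite{CHO}, are
\begin{align}\label{1.3}
p=R\rho\theta,\qquad e=C_v\theta+\Big(\frac{Z(\theta)}{\theta}-\frac{Z'(\theta)}2\Big)|q|^2,\qquad Z(\theta)=\frac{\tau(\theta)}{\kappa(\theta)}.
\end{align}

If $\tau(\theta)=0$, this is the Navier-Stokes-Fourier system. In one space dimension it has global smooth solutions for data of any size. This is the theorem of Kazhikhov and Shelukhin \cite{KS}; see \cite{PZ} for temperature-dependent conductivity.

If $\tau(\theta)>0$, the available global results are perturbative. For the Cauchy problem near equilibrium, with various forms of Cattaneo's law, we refer to \cite{HR16,LTZ,CKX}. Hu and Racke \cite{HR25} treated small spherically symmetric solutions of \eqref{1.1}-\eqref{1.3} in domains with boundary, together with their singular limits. When the stress is relaxed as well, small solutions and weak contact waves are studied in \cite{HR20,HZ,HS}, and classical solutions are known to break down for suitable data \cite{HRW,Fr23,Zh}. Freist\"uhler \cite{Fr26} has stressed that a divergence form is what allows a continuation by weak solutions. We know of no global existence theorem for a gas with hyperbolic heat conduction that restricts neither the size of the data nor the relaxation time. Our purpose is to prove one, in the geometry of \cite{KS}.

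Such a theorem requires some condition on $Z$. For constant $Z$, for example, $e_\theta=C_v-Z|q|^2/\theta^2$ is negative when $|q|$ is large. We assume
\begin{align}\label{1.4}
\tau(\theta)=\tau\,\theta^2\kappa(\theta)\qquad\text{with an arbitrary constant }\tau>0.
\end{align}
By \eqref{1.3}, this holds exactly when the gas keeps its classical internal energy $e=C_v\theta$.

We consider flows in a slab that depend only on the normal coordinate, with $u$ and $q$ normal to the walls. The terms $-q\cdot\nabla u$ and $(\di u)q$ in \eqref{1.2} then cancel. Let $x\in\Omega:=(0,1)$ be the Lagrangian mass coordinate, $v=1/\rho$, and let $\mu>0$ be the longitudinal viscosity. Then \eqref{1.1}-\eqref{1.4} become
\begin{align}\label{sys}
\begin{cases}
v_t=u_x,\\
u_t=\sigma_x,\qquad\qquad \sigma:=\dfrac{\mu u_x-R\theta}{v},\\
\big(C_v\theta+\frac12u^2\big)_t+(q-\sigma u)_x=0,\\[1mm]
\tau q_t-\Big(\dfrac1\theta\Big)_x+\dfrac{vq}{\kappa(\theta)\theta^2}=0.
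\end{cases}
\end{align}
The initial and boundary conditions are
\begin{align}\label{ibc}
(v,u,\theta,q)|_{t=0}=(v_0,u_0,\theta_0,q_0),\qquad u|_{\partial\Omega}=q|_{\partial\Omega}=0,
\end{align}
and the second law of thermodynamics reads
\begin{align}\label{ent}
\eta_t+\Big(\frac q\theta\Big)_x\ge\frac{\mu u_x^2}{v\theta}+\frac{vq^2}{\kappa(\theta)\theta^2},
\qquad \eta:=C_v\ln\theta+R\ln v-\frac\tau2q^2.
\end{align}

\begin{assumption}\label{ass}
\mbox{}\\
(1) The function $\kappa$ is smooth and positive on $(0,\infty)$. There are $\beta>-1$ and $C>0$ such that $\kappa(\theta)\ge C^{-1}\theta^\beta$ and $\theta|\kappa'(\theta)|\le C\kappa(\theta)$ for $\theta\ge1$.\\[0.5em]
(2) We have $u_0\in W^{1,\infty}$, $u_0|_{\partial\Omega}=0$ and, with $\sigma_0:=(\mu u_0'-R\theta_0)/v_0$,
\[
E_0:=\|\ln v_0\|_{L^\infty}+\|(\ln\theta_0,q_0)\|_{BV}+\|\sigma_0\|_{H^1}<\infty.
\]
\end{assumption}

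Condition (1) covers constant conductivity and all powers $\theta^\beta$ with $\beta>-1$. Condition (2) covers all $v_0,\theta_0,q_0\in H^1$ and $u_0\in H^2\cap H^1_0$ with $v_0,\theta_0>0$ on $\overline\Omega$. It also allows jumps of any size in $v_0$, $\theta_0$ and $q_0$.

To express the boundary conditions, we extend $v,\theta,\sigma$ evenly and $u,q$ oddly to $\T:=\mathbb R/2\mathbb Z$. An \emph{entropy solution} on $[0,T]$ is a quadruple with
\begin{align}\label{reg}
\begin{gathered}
\ln v,\ \ln\theta,\ u,\ u_x\in L^\infty((0,T)\times\Omega),\qquad
\sigma\in L^\infty(0,T;H^1)\cap H^1(0,T;L^2),\\
(\theta,q)\in L^\infty(0,T;BV)\cap \mathrm{Lip}([0,T];L^1),
\end{gathered}
\end{align}
which takes the initial data, and whose extension satisfies \eqref{sys} and \eqref{ent} in the sense of distributions on $(0,T)\times\T$. We write $\gamma:=1+R/C_v$. Our main result is the following.

\begin{theorem}\label{th1}
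Let $\tau>0$ and let Assumption \ref{ass} hold. Then \eqref{sys}-\eqref{ibc} has a solution on $[0,\infty)$ which is an entropy solution on every interval $[0,T]$. Its norms in \eqref{reg} are bounded in terms of $T$, $E_0$, $\tau$, $\mu$, $R$, $C_v$ and $\kappa$. Moreover,
\begin{align}\label{low}
\ln\theta-\sqrt{\tau/C_v}\,|q|\ \ge\ \einf_\Omega\big(\ln\theta_0-\sqrt{\tau/C_v}\,|q_0|\big)-\frac{\gamma-1}{\mu}\int_0^t\|\sigma\|_{L^\infty}\dif t'.
\end{align}
\end{theorem}

Thus neither vacuum nor zero temperature occurs in finite time, and the stress stays continuous. The next theorem shows that the temperature need not stay continuous, in spite of the viscosity.

\begin{theorem}\label{th2}
Let $\tau,T>0$ and let Assumption \ref{ass}\,(1) hold.\\
(i) If an entropy solution has Lipschitz continuous $(\theta,q)$ on $[0,T]\times\overline\Omega$, then it is the only entropy solution on $[0,T]$ with its data.\\
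(ii) There are $C^\infty$ data, equal to $(1,0,1,0)$ near $\partial\Omega$ and of arbitrarily small total variation, such that for the solution of Theorem \ref{th1} the jump set of $(\theta,q)$ in $(0,T)\times\Omega$ has positive one-dimensional Hausdorff measure. In particular, these data have no smooth solution on $[0,T]$.
\end{theorem}

Our last result identifies the relaxation limit, again without a size restriction. The limit system is
\begin{align}\label{nsf}
\begin{gathered}
V_t=U_x,\qquad U_t=\Sigma_x,\qquad C_v\Theta_t+Q_x=\Sigma U_x,\qquad U|_{\partial\Omega}=Q|_{\partial\Omega}=0,\\
\Sigma=\frac{\mu U_x-R\Theta}V,\qquad Q=-\frac{\kappa(\Theta)\Theta_x}{V}.
\end{gathered}
\end{align}

\begin{theorem}\label{th3}
Let Assumption \ref{ass}\,(1) hold, and let $\kappa(\theta)\le C\theta$ for $\theta\ge1$. Let $(V,U,\Theta)\in C^2([0,T]\times\overline\Omega)$ solve \eqref{nsf} with $V,\Theta>0$. Suppose that $q_0^\tau\in BV$ satisfies
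\[
\|q_0^\tau\|_{L^\infty}=O(1),\qquad \|q_0^\tau-Q(0)\|_{L^2}=O(\sqrt\tau)\qquad\text{as }\tau\to0.
\]
Then, for small $\tau$, the solutions of Theorem \ref{th1} with data $(V(0),U(0),\Theta(0),q_0^\tau)$ satisfy
\[
\sup_{0\le t\le T}\Big(\|(v^\tau-V,\theta^\tau-\Theta)\|_{L^1}+\|u^\tau-U\|_{L^2}+\sqrt\tau\,\|q^\tau-Q\|_{L^2}\Big)\le C\tau,
\]
with $C$ independent of $\tau$.
\end{theorem}

For constant $\kappa$, \cite{KS} and parabolic regularity provide such a solution of \eqref{nsf} for every $T$ and all smooth compatible data. Uniqueness among discontinuous solutions, the behavior as $t\to\infty$, and large spherically symmetric flows are not treated here.

Let us describe the proof of Theorem \ref{th1}. Under \eqref{1.4}, the principal part of the equations for $(\theta,q)$ is the isothermal $p$-system, with $\theta$ in the role of the specific volume. Nishida \cite{Ni} and Bakhvalov \cite{Ba} solved that system for large data by Glimm's method \cite{Gl}, and certain damping terms were included in \cite{LT,Da95,Fri}. Our source terms, however, are proportional to $v$, and the conservation laws bound $v$ only in $L^1$. Its supremum is controlled by that of $\theta$, which may be exponentially large in the total variation of $\ln\theta$. A direct estimate therefore gives only local existence.

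We concentrate the sources in standing jumps, in the spirit of \cite{Liu,AGG}. One then has to control the waves that cross a given jump, possibly many times. For large solutions of a related system, this leads to a restriction that links the size of the jumps to the size of the data \cite{AC}. Our main new estimate, \eqref{trace}, avoids such a restriction. It bounds the time variation of $q/(\theta\kappa(\theta))$ at a fixed point, with a constant that depends on a lower bound for the Riemann invariants but not on the total variation. The second ingredient is an $H^1$ bound for the stress that needs no upper bound for $v$ or $\theta$.

Section 2 solves the thermal and the mechanical equations separately. Section 3 contains the a priori estimates for the coupled system, and the three theorems are proved in Section 4.

Function spaces are taken over $\Omega$ unless stated otherwise. We write $\|\cdot\|=\|\cdot\|_{L^2}$ and $A_+=\max\{A,0\}$. The $BV$ norm is the sum of the $L^\infty$ norm and the total variation, and $\Var_t$ is the variation in time at fixed $x$. Boundary terms in integrations by parts vanish by parity.

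\section{Solvability of the auxiliary problems}

We use the notation
\[
c=\frac1{\sqrt{\tau C_v}},\quad w=\ln\theta,\quad z=\sqrt{\frac{\tau}{C_v}}\,q,\quad r=w+z,\quad s=w-z,\quad f(r,s)=\frac{z}{\theta\kappa(\theta)}.
\]
In the class \eqref{reg}, the first two equations of \eqref{sys} turn the third into
\[
C_v\theta_t+q_x=\sigma u_x=\mu^{-1}(v\sigma^2+R\theta\sigma).
\]
Hence the last two equations of \eqref{sys} take the form
\begin{align}\label{th}
\theta_t+cz_x=cb+\theta m,\qquad z_t-c\Big(\frac1\theta\Big)_x=-\frac{caf}{\theta},
\end{align}
where
\begin{align}\label{abm}
a=\frac{v}{c\tau},\qquad b=\frac{v\sigma^2}{c\mu C_v},\qquad m=\frac{\gamma-1}{\mu}\sigma.
\end{align}

We first solve \eqref{th} with prescribed coefficients. Let $t_k=k\varepsilon$, and let $T$ be a multiple of $\varepsilon$. Let $a\ge0$, $b\ge0$ and $m$ be bounded, even in $x$, and independent of $t$ on each $[t_k,t_{k+1})$. We assume that, with constants $M,L\ge0$,
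\begin{gather}
\einf_\Omega(w_0-|z_0|)-\int_0^T\|m\|_{L^\infty}\dif t\ge-M,\label{H1}\\
\|(w_0,z_0)\|_{BV}+\sup_t\|m\|_{W^{1,1}}+\io\Big(\sup_t(a+b)+\Var_ta+\Var_tb\Big)\dif x\le L.\label{H2}
\end{gather}

\begin{proposition}\label{pth}
System \eqref{th} has a weak solution on $[0,T]\times\T$ with data $(w_0,z_0)$, with $w$ even and $z$ odd, such that
\begin{gather}
\Big(w-\frac{z^2}2\Big)_t+c\Big(\frac z\theta\Big)_x\ge\frac{cb}\theta+m+\frac{cazf}{\theta},\label{thent}\\
w-|z|\ge\einf_\Omega(w_0-|z_0|)-\int_0^t\|m\|_{L^\infty}\dif t'.\label{thlow}
\end{gather}
There is $\delta_0>0$ with the following property. If $T'\le T$ and
\begin{align}\label{H3}
a(t,x)\le K+\alpha(x)\quad\text{for }t<T',\qquad \alpha\ge0,\qquad \|\alpha\|_{L^1}\le\delta_0,
\end{align}
then, for $t,t'\le T'$,
\begin{align}\label{thbv}
\|(w,z)(t)\|_{BV}\le C_K,\qquad \|(w,z)(t)-(w,z)(t')\|_{L^1}\le C_K|t-t'|.
\end{align}
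The number $\delta_0$ depends only on $M$, $L$, $c$, $\kappa$ and an upper bound for $T$, and $C_K$ depends in addition on $K$. The solution can be constructed one interval at a time: its part on $[0,t_k]$ is fixed before the coefficients on $[t_k,t_{k+1})$ are prescribed.
\end{proposition}

Until the end of the proof of this proposition, $C$ has the same dependence as $\delta_0$. Put $\nu=(1+\beta)/4$. If $r,s\ge-M$, then $|z|\le w+M$, and Assumption \ref{ass}\,(1) gives
\[
|f|+|f_r|+|f_s|\le C(1+w+M)e^{-(1+\beta)w}\le Ce^{-\nu(r+s)}.
\]
Consequently, in this region,
\begin{align}\label{fb}
\begin{gathered}
|f|+\frac1{\theta\kappa(\theta)}\le C,\\
|f(r,s)-f(r',s')|\le C\big(|e^{-\nu r}-e^{-\nu r'}|+|e^{-\nu s}-e^{-\nu s'}|\big).
\end{gathered}
\end{align}

We recall from \cite{Ni} the Riemann problem for \eqref{th} with $a=b=m=0$. The characteristic speeds are $\mp c/\theta$, and across an admissible shock $z$ increases from left to right by $2\sinh(|[w]|/2)$. Define $\chi$ by
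\[
\chi(A)=0\quad(A\le0),\qquad \chi\big(2\sinh\tfrac y2+y\big)=2\sinh\tfrac y2-y\quad(y\ge0).
\]
Then $\chi'=(\cosh\frac y2-1)/(\cosh\frac y2+1)$ on the positive axis. Hence $\chi$ is convex and $C^1$, and
\begin{align}\label{chi}
0\le\chi'<1,\qquad e^{-\nu\chi}\le \frac{C}{1+\chi}\le C(1-\chi').
\end{align}
We write states as $W=(r,s)$. The increment of $W$ from left to right is
\begin{align}\label{waves}
\begin{aligned}
(\chi(A),-A)&\quad\text{across a 1-wave of strength }A,\\
(B,-\chi(B))&\quad\text{across a 2-wave of strength }B.
\end{aligned}
\end{align}
Positive strengths are shocks and negative strengths are rarefactions. The 1-waves move to the left and the 2-waves to the right. Any two states $W=(r,s)$, $W'=(r',s')$ are joined by a unique 1-wave followed by a 2-wave, whose strengths solve
\begin{align}\label{RP}
B+\chi(A)=r'-r,\qquad A+\chi(B)=s-s'.
\end{align}
We define
\[
N(W'-W):=A_++B_+,\qquad P(W,W'):=\int_{r'-B_+}^{r'}e^{-\nu\xi}\dif\xi .
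\]
Here $N$ is Bakhvalov's functional \cite{Ba}. The functional $P$ is the weighted length of the interval over which $r$ jumps at the 2-shock. A common translation of $W$ and $W'$ by $(d_1,d_2)$ multiplies $P$ by $e^{-\nu d_1}$.

The first inequality of the next lemma is classical. The second says that any growth of $P$ is paid for by a decrease of $N$.

\begin{lemma}\label{lint}
Let $W$ be joined to $W'$ by a finite chain of waves, and let $r\ge-M-1$. Let $\bar A$ and $\bar B$ be the total strengths of the 1-shocks and of the 2-shocks in the chain. Let $\bar P$ be the sum of the values of $P$ over its 2-shocks. Then
\[
D:=\bar A+\bar B-N(W'-W)\ge0,\qquad P(W,W')\le\bar P+CD.
\]
\end{lemma}

\begin{proof}
Since $\chi$ is convex and $\chi(0)=0$, it is superadditive on $[0,\infty)$. Adding the increments \eqref{waves}, we get
\[
B+\chi(A)\le\bar B+\chi(\bar A),\qquad A+\chi(B)\le\bar A+\chi(\bar B).
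\]
If $A\le\bar A$, the first inequality gives $B_+\le\bar B+\chi(\bar A)-\chi(A_+)$, so that
\begin{align}\label{Dlow}
D\ge\int_{A_+}^{\bar A}(1-\chi')\dif y\ge0.
\end{align}
If $A>\bar A$, the second inequality gives $B<\bar B$, and $D\ge0$ follows in the same way.

Along the chain, $r$ increases only at shocks, and the 1-shocks increase it by at most $\chi(\bar A)$ in total. Thus the intervals jumped at the 2-shocks cover $(r,r')$ up to a set of measure at most $\chi(\bar A)$. As the weight is decreasing,
\[
\bar P\ge\int_{\{r+\chi(\bar A)<\xi<r'\}}e^{-\nu\xi}\dif\xi,\qquad\text{while}\qquad
P(W,W')=\int_{\{r+\chi(A)<\xi<r'\}}e^{-\nu\xi}\dif\xi .
\]
Hence $P\le\bar P$ if $A>\bar A$. Otherwise \eqref{chi} and \eqref{Dlow} give
\[
P-\bar P\le e^{-\nu r}\int_{A_+}^{\bar A}e^{-\nu\chi}\chi'\dif y\le CD. \qedhere
\]
\end{proof}

\begin{lemma}\label{llip}
The function $N$ is globally Lipschitz. On $\{r,r'\ge-M-1\}$, the function $P$ has Lipschitz constant at most $C$, and $P\le CN$.
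\end{lemma}

\begin{proof}
Denote the right-hand sides of \eqref{RP} by $X$ and $Y$. Differentiation gives
\[
\mathrm dA=\frac{\mathrm dY-\chi'(B)\,\mathrm dX}{1-\chi'(A)\chi'(B)},\qquad
\mathrm dB=\frac{\mathrm dX-\chi'(A)\,\mathrm dY}{1-\chi'(A)\chi'(B)}.
\]
Thus $|\mathrm d(A+B)|\le|\mathrm dX|+|\mathrm dY|$ everywhere. The same bound holds for $|\mathrm dA|$ and $|\mathrm dB|$ if $A\le0$ or $B\le0$. This proves the first claim. Next,
\[
\nu P=\big(e^{-\nu r}e^{-\nu\chi(A)}-e^{-\nu r'}\big)_+,
\]
and $e^{-\nu\chi(A)}|\mathrm dA|\le C(|\mathrm dX|+|\mathrm dY|)$ by \eqref{chi}. This gives the Lipschitz bound for $P$. Finally, $P\le e^{\nu(M+1)}B_+$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pth}]
We proceed in six steps.

\emph{Step 1: The scheme.} Let $1/\ell$ be a large integer, $x_j=j\ell$ and $I_j=(x_j,x_{j+1})\subset\T$. Choose $\Delta t$ such that $\varepsilon/\Delta t$ is an integer and $\frac18\le ce^M\Delta t/\ell\le\frac14$, and put $t^n=n\Delta t$. Let $a_j^n$ and $b_j^n$ be the averages of $a(t^n)$ and $b(t^n)$ over $(x_j-\frac\ell2,x_j+\frac\ell2)$, and let $m_j^n$ be the average of $m(t^n)$ over $I_j$. At the final time we keep the last values of the coefficients. Let $W_j^0$ be the average of $(r_0,s_0)$ over $I_j$.

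Given the values $W_j^n=(r_j^n,s_j^n)$ on the cells $I_j$, we prescribe at $x_j$ the standing jump
\begin{align}\label{J}
J_j^n=\ell b_j^n\,(1,-1)-\ell a_j^nf_j^n\,(1,1),\qquad f_j^n:=f(r_{j-1}^n,s_j^n).
\end{align}
On $t^n<t<t^{n+1}$, the approximate solution near $x_j$ consists of a centered 1-wave from $W_{j-1}^n$ to a state $W^-$, the jump to $W^+=W^-+J_j^n$ at $x_j$, and a centered 2-wave from $W^+$ to $W_j^n$. The increments \eqref{waves} do not depend on the base state. So this pattern exists and is unique, and its strengths $A_j^n,B_j^n$ are those of the increment $W_j^n-W_{j-1}^n-J_j^n$.

At time $t^{n+1}$ we evaluate the approximate solution at one sampling point in each cell, not lying on a shock. In the cells of $(0,1)$ these points are $x_j+\xi_n\ell$, with $\xi_n\in(0,1)$. In the other cells they are the mirror images. We call the sampled values $\hat W_j^n$ and set
\begin{align}\label{split}
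W_j^{n+1}=\hat W_j^n+\Delta t\,m_j^n\,(1,1).
\end{align}
Since $f(s,r)=-f(r,s)$, the scheme preserves the symmetry $s_j^n=r_{-j-1}^n$. The estimates of Steps 2--5 hold for any choice of the $\xi_n$.

\emph{Step 2: The lower bound.} Suppose that all $r_j^n,s_j^n$ are at least $\lambda\ge-M$. By \eqref{fb} and the boundedness of $a$ and $b$, for small $\ell$ we have $|J_j^n|\le\frac12$ and
\[
\ell a_j^nf_j^n=\vartheta\,(r_{j-1}^n-s_j^n)\qquad\text{with some }\vartheta\in[0,1].
\]
By \eqref{waves}, $r^-\ge r_{j-1}^n$ and $s^+\ge s_j^n$. Since $b\ge0$, it follows that
\[
r^+\ge(1-\vartheta)r_{j-1}^n+\vartheta s_j^n\ge\lambda,\qquad s^-\ge(1-\vartheta)s_j^n+\vartheta r_{j-1}^n\ge\lambda .
\]
Thus only \eqref{split} can lower the minimum of $r$ and $s$, and it does so by at most $\Delta t\|m(t^n)\|_{L^\infty}$. By induction and \eqref{H1}, the approximate solution satisfies \eqref{thlow} and $r,s\ge-M$. All wave speeds are therefore at most $ce^M$, and waves from different points $x_j$ do not meet within one step.

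\emph{Step 3: Interaction estimates.} Put
\begin{gather*}
N^n=\sum_j\big((A_j^n)_++(B_j^n)_+\big),\qquad P_j^n=P(W_{j-1}^n+J_j^n,W_j^n),\\
E_j^n=|J_j^{n+1}-J_j^n|+\Delta t\,|m_j^n-m_{j-1}^n|,\qquad \bar J_j=\max_n|J_j^n|,
\end{gather*}
where sums over $j$ run over one period. By \eqref{H2} and \eqref{fb}, $\sum_j\bar J_j\le C$ and $N^0\le C$. The increments of $W$ add up to zero around $\T$. Hence \eqref{waves} bounds the total strength of the rarefactions by $C(1+N^n)$, and
\begin{align}\label{TV}
\sum_j\big(|A_j^n|+|B_j^n|+|W_j^n-W_{j-1}^n|+|W_j^{n+1}-W_j^n|\big)\le C(1+N^n).
\end{align}

Let $F_j^n=P_j^n$ if the 2-wave from $x_j$ is a shock which, at time $t^{n+1}$, lies to the right of the sampling point of $I_j$. Otherwise let $F_j^n=0$.

Consider the waves between the sampling points of $I_{j-1}$ and $I_j$, and translate the states to the left of $x_j$ by $J_j^n$. This gives a chain of waves from $\hat W_{j-1}^n+J_j^n$ to $\hat W_j^n$. Its 2-shocks can come only from $x_{j-1}$ and from $x_j$. Let $D_j^n\ge0$ be the quantity $D$ of Lemma \ref{lint} for this chain. Then
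\[
\hat P_j^n:=P(\hat W_{j-1}^n+J_j^n,\hat W_j^n)\le P_j^n-F_j^n+e^{\nu\bar J_j}F_{j-1}^n+CD_j^n.
\]
Every shock belongs to exactly one chain, so
\[
\sum_jN(\hat W_j^n-\hat W_{j-1}^n-J_j^n)=N^n-\sum_jD_j^n .
\]
In particular, $\sum_j\hat P_j^n\le CN^n$. The pair $(W_{j-1}^{n+1}+J_j^{n+1},W_j^{n+1})$ arises from $(\hat W_{j-1}^n+J_j^n,\hat W_j^n)$ by a perturbation of size at most $CE_j^n$ and a common translation by $\Delta t\,m_j^n(1,1)$. Lemma \ref{llip} therefore yields
\begin{align}
N^{n+1}&\le N^n-\sum_jD_j^n+C\sum_jE_j^n,\label{Nstep}\\
P_j^{n+1}&\le P_j^n-F_j^n+e^{\nu\bar J_j}F_{j-1}^n+C\big(D_j^n+E_j^n+\Delta t\,\hat P_j^n\big).\label{Pstep}
\end{align}
We introduce
\[
Y^n:=1+\sum_{k<n}\Big(\Delta t\,N^k+\sum_jE_j^k\Big).
\]
Summation of \eqref{Nstep} gives
\begin{align}\label{NY}
N^n+\sum_{k<n}\sum_jD_j^k\le CY^n.
\end{align}

\emph{Step 4: Variation in time at a fixed point.} We claim that
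\begin{align}\label{trace}
\sum_{k<n}|f_j^{k+1}-f_j^k|\le CY^n\qquad\text{for every }j.
\end{align}
Fix a cell $I_i$, and define periodic weights by
\[
\omega_j=\Big(1-\frac{(i-j)\ell}{2}\Big)\exp\Big(\nu\sum_{j<j'\le i}\bar J_{j'}\Big),\qquad i-\frac2\ell<j\le i.
\]
Then $0<\omega_j\le C$, $\omega_i=1$ and $\omega_{i+1}\le C\ell$. Moreover,
\[
\omega_{j+1}e^{\nu\bar J_{j+1}}-\omega_j\le C\ell\quad(j\ne i),\qquad \omega_{i+1}e^{\nu\bar J_{i+1}}-\omega_i\le-1+C\ell.
\]
We multiply \eqref{Pstep} by $\omega_j$ and sum over $j$. Since $\ell\sum_jF_j^k\le C\Delta t\,N^k$, we get
\[
\sum_j\omega_jP_j^{k+1}+F_i^k\le\sum_j\omega_jP_j^k+C\Delta t\,N^k+C\sum_j(D_j^k+E_j^k).
\]
Together with \eqref{NY}, this gives $\sum_{k<n}F_i^k\le CY^n$.

By \eqref{waves}, the sampled value of $r$ in $I_i$ is smaller than $r_i^k$ only if a 2-shock from $x_i$ has passed the sampling point. In that case $e^{-\nu r}$ increases by exactly $\nu F_i^k$. Taking \eqref{split} into account, we obtain
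\[
\big(e^{-\nu r_i^{k+1}}-e^{-\nu r_i^k}\big)_+\le\nu F_i^k+C\Delta t.
\]
The sequence $e^{-\nu r_i^k}$ lies in $(0,e^{\nu M}]$. Its variation is thus at most $e^{\nu M}$ plus twice the sum of its increases, hence at most $CY^n$. By the symmetry of the scheme the same holds for $e^{-\nu s_i^k}$. Now \eqref{fb} proves \eqref{trace}.

\emph{Step 5: The total variation.} Assume \eqref{H3} and let $t^{n-1}<T'$. Let $\alpha_j$ be the integral of the even extension of $\alpha$ over $(x_j-\frac\ell2,x_j+\frac\ell2)$. From \eqref{J}, \eqref{H2} and \eqref{fb},
\[
\sum_{k<n}\sum_jE_j^k\le C+C\sum_j(K\ell+\alpha_j)\sum_{k<n}|f_j^{k+1}-f_j^k|.
\]
We estimate the terms with $K\ell$ by \eqref{TV} and those with $\alpha_j$ by \eqref{trace}. Using \eqref{NY}, we arrive at
\[
Y^n\le C+C(1+K)\sum_{k<n}\Delta t\,Y^k+C_*\|\alpha\|_{L^1}Y^n,
\]
where $C_*$ does not depend on $K$. We choose $\delta_0=1/(2C_*)$. Gronwall's inequality then gives $N^n\le CY^n\le C_K$. By \eqref{TV}, the approximate solutions have total variation at most $C_K$, and they change in $L^1$ by at most $C_K(|t-t'|+\Delta t)$ between times $t,t'\le T'$. These two bounds also control the $L^\infty$ norm.

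\emph{Step 6: Convergence.} Since $a$ is bounded, Step 5 applies on $[0,T]$ with $\alpha=0$ and some $K$. By Helly's theorem, a subsequence converges in $L^1$ for every $t$ as $\ell\to0$. The limit satisfies \eqref{thlow}, and it satisfies \eqref{thbv} whenever \eqref{H3} holds.

Let $(\zeta,\psi)$ be one of the pairs $\pm(\theta,cz)$, $\pm(z,-c/\theta)$ and $(\frac12z^2-w,-cz/\theta)$. As functions of $(w,z)$, they satisfy $\psi_w=c\zeta_z/\theta$ and $\psi_z=c\zeta_w/\theta$. Inside each rectangle $(t^n,t^{n+1})\times I_j$ we have $\zeta_t+\psi_x\le0$. Across $x=x_j$, by \eqref{J}, $\psi$ jumps by
\[
\ell\Big(\frac c\theta\big(b_j^n\zeta_w-a_j^nf\zeta_z\big)\Big)(W_j^n)+O\big(\ell^2+\ell|W_j^n-W_{j-1}^n|\big).
\]
The update \eqref{split} changes $\zeta$ by $\Delta t\,m_j^n\zeta_w(\hat W_j^n)+O(\ell^2)$. After testing with a smooth function and summing, the remainders are $O(\ell)$. The main terms converge to the source terms of \eqref{th} and \eqref{thent}.

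The sampling errors are treated as in \cite{Gl}. Up to a total error $O(\ell)$, the test function may be replaced at each sampling time by its cell averages. The error of each step is then $O(\ell)$. If the $\xi_n$ are independent and uniformly distributed, it has mean zero given the previous steps. Hence the sum of the errors over the steps in $[t_k,t_{k+1}]$ has mean square $O(\ell)$, whatever was chosen before $t_k$. We can thus select the $\xi_n$ of these steps, for each $\ell$, so that the sums tend to zero for a countable dense family of nonnegative test functions. The limit then satisfies \eqref{th} and \eqref{thent}.

The scheme up to time $t_k$ uses only the coefficients on $[0,t_k)$. We make the above selections and extract subsequences successively for $k=0,1,\dots$, always continuing the same approximations. This gives the last assertion of the proposition.
\end{proof}

We turn to the mechanical equations, with the thermal variables given.

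\begin{lemma}\label{lmech}
On a time interval starting at $t_*$, let $\theta>0$ be even and $q$ odd. Assume that both are bounded and continuous in time with values in $L^2$, that $H:=C_v\theta_t+q_x$ is bounded, and that $q_t$ is bounded in $H^{-1}(\T)$. At $t_*$, let $v,u$ be given with $\ln v\in L^\infty$, $u\in W^{1,\infty}\cap H_0^1$ and $\sigma\in H^1$. Then the equations $v_t=u_x$, $u_t=\sigma_x$ have a local solution for which $v,u,\sigma$ have the regularity \eqref{reg}. The existence time depends only on the norms just listed.
\end{lemma}

\begin{proof}
Let $\tilde\sigma$ be even and continuous on $[t_*,t_*+\delta]\times\T$, with $|\tilde\sigma-\sigma(t_*)|\le1$. Define $v$ by $\mu v_t=v\tilde\sigma+R\theta$. Then $v$, $1/v$ and $v_t$ are bounded. We solve the linear problem
\begin{align}\label{lin}
(v\sigma)_t-\mu\sigma_{xx}=(\gamma-1)(q_x-H)
\end{align}
by Galerkin's method, with the Fourier projections $\Pi_n$ on $\T$. Testing with $\sigma$ bounds $\|\sigma\|$. The function $G=\mu\sigma_x+(\gamma-1)\Pi_nq$ satisfies $G_x=\Pi_n(v\sigma_t+v_t\sigma+(\gamma-1)H)$. Therefore
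\[
\frac12\ddt\|G\|^2=-\mu\io\sigma_tG_x\dif x+(\gamma-1)\langle q_t,G\rangle
\le-C^{-1}\|\sigma_t\|^2+C(1+\|G\|^2).
\]
So \eqref{lin} has a solution that is bounded in $L^\infty(H^1)\cap H^1(L^2)$, and it is unique by the energy estimate. Interpolation gives
\begin{align}\label{hold}
\|\sigma(t)-\sigma(t')\|_{L^\infty}\le C|t-t'|^{1/4}.
\end{align}
For small $\delta$, the map $\tilde\sigma\mapsto\sigma$ thus sends our set into a compact subset of itself. It is continuous by uniqueness for \eqref{lin}, so Schauder's theorem gives a fixed point. Define $u$ by $u_t=\sigma_x$. Then \eqref{lin} says $(v\sigma+R\theta)_t=\mu u_{xt}$. Hence $\mu v_t=v\sigma+R\theta=\mu u_x$.
\end{proof}

\section{A priori estimates}

Our approximations will solve the system only up to a small error, which we include in the estimates. Let $T'\le T$. Let $(v,u,\theta,q)$ have the regularity \eqref{reg} on $[0,T']$, take data as in Assumption \ref{ass}, and satisfy on $(0,T')\times\T$
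\begin{align}\label{pert}
\begin{gathered}
v_t=u_x,\quad u_t=\sigma_x,\quad C_v\theta_t+q_x=\sigma u_x+g,\quad
\tau q_t-\Big(\frac1\theta\Big)_x=-\frac{\bar vq}{\kappa(\theta)\theta^2},\\
\eta_t+\Big(\frac q\theta\Big)_x\ge\frac{\mu u_x^2}{v\theta}+\frac{\bar vq^2}{\kappa(\theta)\theta^2}+\frac g\theta,
\end{gathered}
\end{align}
where
\begin{align}\label{gb}
|g|\le\min\{1,\theta\},\qquad 0\le\bar v\le v+1.
\end{align}
Entropy solutions correspond to $g=0$ and $\bar v=v$. In this section constants depend only on $T$, $E_0$ and the coefficients of \eqref{sys}, unless stated otherwise.

\begin{proposition}\label{pro}
There is a constant $C_0$ such that
\begin{align}\label{C0}
\int_0^{T'}\|\sigma\|_{L^\infty}\dif t\le C_0.
\end{align}
If in addition $w-|z|\ge-M$, then there is a constant $C_1$, depending also on $M$, such that
\begin{align}\label{C1}
\sup_{t\le T'}\|\sigma\|_{H^1}+\int_0^{T'}\!\!\io\big(\sigma_t^2+|v_t|+|(v\sigma^2)_t|\big)\dif x\dif t\le C_1.
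\end{align}
\end{proposition}

We prove this in three lemmas. The first uses the representation of $v$ from \cite{KS}.

\begin{lemma}\label{le1}
There is a constant $C$, independent of $\tau$ and $q_0$, such that
\begin{gather}
\|v\|_{L^1}+\|\theta\|_{L^1}+\|u\|\le C,\qquad \tau\|q\|^2\le\tau\|q_0\|^2+C,\label{en}\\
C^{-1}\le v(t,x)\le C\Big(1+\int_0^t\theta(t',x)\dif t'\Big).\label{vb}
\end{gather}
\end{lemma}

\begin{proof}
The integral of $v$ is conserved, and that of $C_v\theta+\frac12u^2$ changes at a rate of at most $1$. This gives the first bound. By \eqref{pert} and \eqref{gb}, $\io\eta(t)\dif x\ge\io\eta(0)\dif x-t$. Since $\ln y\le y$, the bound for $q$ follows.

Let $\Phi=\int_0^t\sigma\dif t'$. Then $\Phi_x=u-u_0$, so the oscillation of $\Phi(t,\cdot)$ is bounded. Furthermore,
\[
\ddt\io v\Phi\dif x=\io(u_x\Phi+\mu u_x-R\theta)\dif x=-\io\big(u(u-u_0)+R\theta\big)\dif x
\]
is bounded. As $\io v\dif x$ is a positive constant, $|\Phi|\le C$. Integration of $\mu v_t=v\sigma+R\theta$ gives
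\[
v=e^{\Phi/\mu}\Big(v_0+\frac R\mu\int_0^te^{-\Phi/\mu}\theta\dif t'\Big),
\]
which implies \eqref{vb}.
\end{proof}

Differentiating $v\sigma=\mu u_x-R\theta$ in time and using \eqref{pert}, we find
\begin{align}\label{sig}
v\sigma_t+\gamma\sigma u_x+(\gamma-1)g=G_x,\qquad G:=\mu\sigma_x+(\gamma-1)q.
\end{align}
No space derivative of $v$ or $\theta$ appears here. The next estimate follows the treatment of the effective flux for gases without heat conduction in \cite{Li}.

\begin{lemma}\label{le2}
There is a constant $C$, independent of $\tau$ and $q_0$, such that
\[
\sup_{t\le T'}\io v\sigma^2\dif x+\int_0^{T'}\|\sigma\|_{H^1}^2\dif t\le C\Big(1+\int_0^{T'}\|q\|^2\dif t\Big).
\]
\end{lemma}

\begin{proof}
We multiply \eqref{sig} by $\sigma$ and integrate by parts:
\[
\frac12\ddt\io v\sigma^2\dif x+\mu\|\sigma_x\|^2=(2\gamma-1)\io u\sigma\sigma_x\dif x-(\gamma-1)\io(q\sigma_x+g\sigma)\dif x.
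\]
We have $\|u\|\le C$, $v\ge C^{-1}$ and $\|\sigma\|_{L^\infty}\le\delta\|\sigma_x\|+C_\delta\|\sigma\|$ for every $\delta>0$. Hence the right-hand side is at most
\[
\frac\mu2\|\sigma_x\|^2+C\Big(1+\|q\|^2+\io v\sigma^2\dif x\Big).
\]
Gronwall's inequality completes the proof.
\end{proof}

\begin{lemma}\label{le3}
If $w-|z|\ge-M$, there is a constant $C$, depending also on $M$, such that
\[
\sup_{t\le T'}\big(\|u_x\|_{L^1}+\|\sigma\|_{H^1}\big)+\int_0^{T'}\!\!\io v\sigma_t^2\dif x\dif t\le C.
\]
\end{lemma}

\begin{proof}
Lemmas \ref{le1} and \ref{le2} bound $\|q\|$ and $\|\sigma\|$, and they give
\[
\mu\|u_x\|_{L^1}\le\io(v|\sigma|+R\theta)\dif x\le C.
\]
The function $G$ is odd. By \eqref{sig} and \eqref{pert}, $G\in L^2(0,T';H_0^1)$ and $G_t\in L^2(0,T';H^{-1})$. Thus $\|G\|^2$ is absolutely continuous, even if $q$ and $\sigma_x$ have jumps. With $X=\|\sqrt v\,\sigma_t\|$, we obtain
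\begin{align}\label{Gid}
\frac12\ddt\|G\|^2&+\mu X^2+\mu\gamma\io\sigma\sigma_tu_x\dif x\nonumber\\
&=-\mu(\gamma-1)\io g\sigma_t\dif x-\frac{\gamma-1}\tau\io\Big(\frac{G_x}\theta+\frac{\bar vqG}{\kappa(\theta)\theta^2}\Big)\dif x.
\end{align}
The functions $1/\theta$ and $q/(\kappa(\theta)\theta^2)$ are bounded, by the hypothesis and \eqref{fb}. Also $\|\bar v\|_{L^1}\le C$, and \eqref{sig} gives
\[
\|G\|_{L^\infty}\le\|G_x\|_{L^1}\le C\big(1+X+\|\sigma\|_{L^\infty}\big).
\]
So the right-hand side of \eqref{Gid} is at most $\frac\mu2X^2+C(1+\|\sigma\|_{L^\infty})$.

For smooth $\varphi$, the momentum equation gives
\[
\ddt\io\varphi u_x\dif x=\io(\varphi_tu_x-\varphi_x\sigma_x)\dif x.
\]
By density we may take $\varphi=\sigma^2\in H^1((0,T')\times\Omega)$, which yields
\[
\io\sigma\sigma_tu_x\dif x=\frac12\ddt\io\sigma^2u_x\dif x+\io\sigma\sigma_x^2\dif x.
\]
Therefore $y:=\|G\|^2+\mu\gamma\io\sigma^2u_x\dif x$ satisfies
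\[
y'+\mu X^2\le C(1+\|\sigma\|_{L^\infty})(1+\|\sigma_x\|^2).
\]
We have $|\io\sigma^2u_x\dif x|\le C\|\sigma\|_{L^\infty}^2\le C(1+\|\sigma_x\|)$ and $\|q\|\le C$. Hence $y+C$ is comparable to $1+\|\sigma_x\|^2$ for a suitable $C$. Since $\int_0^{T'}\|\sigma\|_{L^\infty}\dif t$ is bounded by Lemma \ref{le2}, Gronwall's inequality gives the result.
\end{proof}

Lemmas \ref{le1} and \ref{le2} imply \eqref{C0}. Lemma \ref{le3} implies \eqref{C1}, because $v\ge C^{-1}$, $v_t=u_x$ and $\io v|\sigma_t|\dif x\le CX$. This proves Proposition \ref{pro}.

\section{Proof of the main theorems}

\textbf{Proof of Theorem \ref{th1}:}
It is enough to construct the solution on $[0,1]$. Its values at $t=1$ again satisfy Assumption \ref{ass}\,(2), so the construction can be repeated. We therefore take $T=1$.

Let $1/\varepsilon$ be a large integer. For $t\in[t_k,t_{k+1})$ put $\bar v(t)=v(t_k)$ and $\bar\sigma(t)=\sigma(t_k)$. We shall solve $v_t=u_x$, $u_t=\sigma_x$ together with \eqref{th}, where $a,b,m$ are given by \eqref{abm} with $(\bar v,\bar\sigma)$ in place of $(v,\sigma)$. In view of \eqref{thent}, this yields \eqref{pert} with
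\[
\mu g=\bar v\bar\sigma^2-v\sigma^2+R\theta(\bar\sigma-\sigma).
\]
We measure the error by
\[
\Lambda(t):=\|(v-\bar v)(t)\|_{L^\infty}+\|(\sigma-\bar\sigma)(t)\|_{L^\infty}+\|(v\sigma^2-\bar v\bar\sigma^2)(t)\|_{L^\infty}.
\]

\emph{Choice of constants.} The following choices do not depend on $\varepsilon$. With $C_0$ from \eqref{C0}, let
\[
M=\|w_0\|_{L^\infty}+\|z_0\|_{L^\infty}+\frac{\gamma-1}\mu(C_0+2),
\]
and let $C_1$ be the constant in \eqref{C1} for this $M$. Choose $L$ so that \eqref{C1} on $[0,t_k]$ implies \eqref{H2} for the frozen coefficients on $[0,t_{k+1})$. This is possible because freezing does not increase the variation in time. Let $\delta_0$ be given by Proposition \ref{pth}. By Lemma \ref{le1}, there is $C_2$ such that
\begin{align}\label{C2}
\frac{v}{c\tau}\le C_2\Big(1+\int_0^t\theta\dif t'\Big),\qquad\|\theta\|_{L^1}\le C_2 .
\end{align}
Fix an integer $n_0\ge C_2^2/\delta_0$. Put $\theta^{(0)}=0$. For $i<n_0$, let $\theta^{(i+1)}\ge\theta^{(i)}$ be an upper bound for $\theta$ supplied by \eqref{thbv} with $K=C_2(1+\theta^{(i)})$. Finally, set $\theta^*=\theta^{(n_0)}$ and choose $\delta_1\in(0,1]$ with $(1+R\theta^*)\delta_1\le\mu e^{-M}$. Then \eqref{gb} holds wherever
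\begin{align}\label{boot}
w-|z|\ge-M,\qquad\theta\le\theta^*,\qquad\Lambda\le\delta_1.
\end{align}

\emph{The approximate solution.} Suppose that the solution has been constructed on $[0,t_k]$, with its thermal part given by Proposition \ref{pth}, and that \eqref{boot} holds for $t<t_k$. For $k=0$ only the data are needed. The coefficients are then known on $[0,t_{k+1})$. By Proposition \ref{pro}, they satisfy \eqref{H2} and, for small $\varepsilon$,
\[
\int_0^{t_{k+1}}\|\bar\sigma\|_{L^\infty}\dif t\le C_0+\delta_1+C\varepsilon C_1\le C_0+2.
\]
So \eqref{H1} holds too. Proposition \ref{pth} extends $(\theta,q)$ to $[0,t_{k+1}]$, with $w-|z|\ge-M$.

We show by induction on $i$ that $\theta\le\theta^{(i)}$ for $0\le t<\min\{i/n_0,t_{k+1}\}$. There is nothing to prove for $i=0$. If the bound holds for $i$, then \eqref{C2} gives, for $t<\min\{(i+1)/n_0,t_{k+1}\}$,
\[
a(t,x)\le C_2(1+\theta^{(i)})+\alpha(x),\qquad
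\alpha(x):=C_2\int_{[i/n_0,(i+1)/n_0]\cap[0,t_k]}\theta(t',x)\dif t'.
\]
Here $\|\alpha\|_{L^1}\le C_2^2/n_0\le\delta_0$. Thus \eqref{H3} holds, and \eqref{thbv} gives the bound for $i+1$. After $n_0$ steps we have $\theta\le\theta^*$ and \eqref{thbv} on $[0,t_{k+1}]$, with constants independent of $k$ and $\varepsilon$.

Now we extend $(v,u)$ beyond $t_k$ by Lemma \ref{lmech}. The function $\Lambda$ vanishes at $t_k$ and is continuous on the part of $[t_k,t_{k+1})$ where the solution exists. As long as $\Lambda\le\delta_1$, Proposition \ref{pro} and \eqref{vb} apply from time $0$ on. They bound $\|\sigma\|_{H^1}$, $\|\ln v\|_{L^\infty}$ and $\|v_t\|_{L^\infty}$, and they give \eqref{hold}, all uniformly in $k$ and $\varepsilon$. Consequently,
\begin{align}\label{Lam}
\Lambda\le C\varepsilon^{1/4}\le\tfrac12\delta_1
\end{align}
if $\varepsilon$ is small. By continuation, the solution exists up to $t_{k+1}$ and satisfies \eqref{boot}. Induction on $k$ yields a solution on $[0,1]$ whose norms in \eqref{reg} are bounded independently of $\varepsilon$.

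\emph{The limit $\varepsilon\to0$.} Along a subsequence, $(\theta,q)$ converges in $C([0,1];L^1)$ by Helly's theorem, and $\sigma$ converges uniformly by \eqref{C1} and \eqref{hold}. The linear equation $\mu v_t=v\sigma+R\theta$ then shows that $v$ and $u_x=v_t$ converge in $C([0,1];L^1)$. All these functions, as well as $1/v$ and $1/\theta$, are uniformly bounded. By \eqref{Lam}, $g\to0$ and $\bar v-v\to0$ uniformly. We may therefore pass to the limit in every term of \eqref{pert} and \eqref{thlow}. This gives \eqref{sys}, \eqref{ent} and \eqref{low}, and the bounds \eqref{reg} are inherited by the limit. \qed

\medskip
For the other two theorems we use the relative entropy method \cite{Da79,FN}. Let $(V,U,\Theta,Q)$ be either the solution of \eqref{nsf} in Theorem \ref{th3}, or an entropy solution of \eqref{sys} with Lipschitz continuous $(\Theta,Q)$. Put
\[
\Xi=\frac{1}{\Theta}\Big(\Theta_x+\frac{VQ}{\kappa(\Theta)}\Big).
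\]
Then $\Xi=0$ in the first case, and $\Xi+\tau\Theta Q_t=0$ in the second. For an entropy solution $(v,u,\theta,q)$, define
\[
h=\frac12(u-U)^2+C_v\Theta\,\phi\Big(\frac\theta\Theta\Big)+R\Theta\,\phi\Big(\frac vV\Big)+\frac\tau2\Theta(q-Q)^2,
\]
where $\phi(y)=y-1-\ln y$, and let $\mathcal H(t)=\io h\dif x$.

\begin{lemma}\label{lrel}
We have
\begin{align}\label{rel}
\mathcal H(t)\le\mathcal H(0)+\int_0^t\!\!\io\Big(\Gamma+\frac\tau2\Theta_t(q-Q)^2-(\Xi+\tau\Theta Q_t)(q-Q)\Big)\dif x\dif t',
\end{align}
where
\begin{align}\label{Gam}
\Gamma={}&\Theta_t\Big(R\phi\Big(\frac vV\Big)-C_v\ln\frac\theta\Theta\Big)+\frac{R\Theta U_x}V\Big(2-\frac vV-\frac{\theta V}{\Theta v}\Big)\nonumber\\
&+\mu\Big(u_xU_x\Big(\frac1v+\frac1V\Big)-\frac{\Theta u_x^2}{v\theta}-\frac{U_x^2}V\Big)\\
&+Q_x\Big(\frac\Theta\theta-1\Big)+\Big(\Xi-\frac{\Theta_x}\theta-\frac{\Theta vq}{\kappa(\theta)\theta^2}\Big)(q-Q).\nonumber
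\end{align}
For every compact set $\mathcal O\subset(0,\infty)^2$ there is a constant $C$, depending on $\mathcal O$ and the reference solution but not otherwise on $\tau$, such that
\begin{align}\label{ess}
\Gamma\le Ch-C^{-1}(q-Q)^2\qquad\text{wherever }(v,\theta)\in\mathcal O.
\end{align}
\end{lemma}

\begin{proof}
We expand
\begin{align*}
h={}&\Big(\frac{u^2}2+C_v\theta\Big)-\Theta\eta-uU+\frac{R\Theta}Vv-\tau\Theta Qq\\
&+\frac{U^2}2+C_v\Theta(\ln\Theta-1)+R\Theta(\ln V-1)+\frac\tau2\Theta Q^2.
\end{align*}
The integral of the first bracket is conserved. From \eqref{ent} and \eqref{sys}, with $\Sigma=(\mu U_x-R\Theta)/V$,
\begin{align*}
-\ddt\io\Theta\eta\dif x&\le-\io\Big(\Theta_t\eta+\frac{\Theta_xq}\theta+\frac{\mu\Theta u_x^2}{v\theta}+\frac{\Theta vq^2}{\kappa(\theta)\theta^2}\Big)\dif x,\\
\ddt\io\Big(\frac{U^2}2-uU\Big)\dif x&=\io(\sigma U_x+\Sigma u_x-\Sigma U_x)\dif x,\\
-\ddt\io\tau\Theta Qq\dif x&=\io\Big(-\tau(\Theta Q)_tq+\frac{(\Theta Q)_x}\theta+\frac{\Theta Qvq}{\kappa(\theta)\theta^2}\Big)\dif x.
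\end{align*}
We differentiate the remaining terms with $v_t=u_x$ and $V_t=U_x$, and subtract $\io Q_x\dif x=0$. The terms with a factor $\tau$ add up to $\frac\tau2\Theta_t(q-Q)^2-\tau\Theta Q_t(q-Q)$, and the others to $\Gamma-\Xi(q-Q)$. This is \eqref{rel}.

Now regard $\Gamma$ as a function of $(v,\theta,u_x,q)$. At $(V,\Theta,U_x,Q)$ it vanishes, and so do its derivatives with respect to $v$, $u_x$ and $q$. Its derivative with respect to $\theta$ at that point is $(\Sigma U_x-C_v\Theta_t-Q_x)/\Theta=0$. Since $\Gamma$ is a quadratic polynomial in $(u_x,q)$,
\[
\Gamma=\Gamma_0+\Gamma_1(u_x-U_x)+\Gamma_2(q-Q)-\frac{\mu\Theta}{v\theta}(u_x-U_x)^2-\frac{\Theta v}{\kappa(\theta)\theta^2}(q-Q)^2,
\]
where the $\Gamma_i$ do not depend on $(u_x,q)$. On $\mathcal O$, Taylor's formula gives
\[
|\Gamma_0|+\Gamma_1^2+\Gamma_2^2\le C|(v-V,\theta-\Theta)|^2\le Ch.
\]
Young's inequality now yields \eqref{ess}.
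\end{proof}

\textbf{Proof of Theorem \ref{th2}:}
(i) Take the Lipschitz solution as the reference solution. For any other entropy solution, $(v,\theta)$ stays in a compact subset of $(0,\infty)^2$. Lemma \ref{lrel} gives $\mathcal H(t)\le C\int_0^t\mathcal H\dif t'$, so $\mathcal H=0$.

(ii) Fix $d>0$, as small as we wish, and let $t_*\in(0,T)$ be small. Choose a smooth function $w_0$ which equals $0$ on $[0,\frac12-t_*^2]\cup[\frac78,1]$, equals $d$ on $[\frac12+t_*^2,\frac34]$, and is monotone on the two remaining intervals. Put
\[
z_0=w_0,\qquad v_0=\theta_0=e^{w_0},\qquad u_0=0.
\]
Then $s_0=0$ and $\sigma_0=-R$. The data have total variation $O(d)$, and $E_0$ does not depend on $t_*$. Hence the bounds of Theorem \ref{th1}, and all constants below, are independent of $t_*$. In particular, the right-hand sides of \eqref{th} are uniformly bounded.

Suppose that the jump set of $(\theta,q)$ in $(0,T)\times\Omega$ has measure zero. By the chain rule for $BV$ functions \cite[Theorem 3.96]{AFP}, the derivatives of smooth functions of $(\theta,q)$ are then given by the classical formula. Following Lax \cite{La}, we use the exponential entropies
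\[
\zeta=e^{lw+kz},\qquad\psi=\frac{cl}{k\theta}\zeta,\qquad k^2=l(l-1),\quad|l|\ge2.
\]
They satisfy $\psi_w=c\zeta_z/\theta$ and $\psi_z=c\zeta_w/\theta$. Hence $\zeta_t+\psi_x\le C|l|\zeta$, and $|\psi|\le\lambda\zeta$ with a constant $\lambda$ independent of $l$. For $t\le t_*$ and $[x_1,x_2]\subset[\frac14,\frac34]$, integration over a trapezoid gives
\[
\int_{x_1}^{x_2}\zeta(t,x)\dif x\le e^{C|l|t}\int_{x_1-\lambda t}^{x_2+\lambda t}\zeta(0,x)\dif x.
\]
We take the $|l|$-th root and let $l\to\pm\infty$, with either sign of $k$. It follows that $r(t,x)$ and $s(t,x)$ lie within $Ct$ of the ranges of $r_0$ and $s_0$ on $[x-\lambda t,x+\lambda t]$. Thus, almost everywhere in $(0,t_*)\times(\frac14,\frac34)$,
\begin{align}\label{simple}
z=w+O(t_*),\qquad-Ct_*\le w\le d+Ct_*.
\end{align}
Let $X_0=t_*^2+\lambda t_*$. For almost every $X\in(X_0,2X_0)$ we also have $(w,z)=O(t_*)$ on $x=\frac12-X$, and $(w,z)=(d,d)+O(t_*)$ on $x=\frac12+X$.

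Consider $\varphi=z-d(\theta-1)/(e^d-1)$. The function $w-d(e^w-1)/(e^d-1)$ is concave and vanishes at $w=0$ and $w=d$. Hence \eqref{simple} gives $\varphi\ge-Ct_*$. Also, $\varphi(0,x)=0$ for $t_*^2\le|x-\frac12|\le X$. By \eqref{th},
\[
\varphi_t-c\Big(\frac1\theta+\frac{d}{e^d-1}\,z\Big)_x=O(1).
\]
Integration over $(0,t_*)\times(\frac12-X,\frac12+X)$ yields
\[
-Ct_*^2\le ct_*\Big(e^{-d}-1+\frac{d^2}{e^d-1}\Big)=-ct_*\,\frac{4\sinh^2(d/2)-d^2}{e^d-1}.
\]
Since $2\sinh(d/2)>d$, this is false for small $t_*$. So the jump set has positive measure. By (i), there is no smooth solution with these data. \qed

\medskip
\textbf{Proof of Theorem \ref{th3}:}
We omit the superscript $\tau$ and let $\tau\le1$. All constants below are independent of $\tau$. Let $T'\le T$ be maximal such that $\|q-Q\|\le1$ on $[0,T']$. Since $q\in C([0,T];L^2)$, we have $T'>0$ for small $\tau$. Lemmas \ref{le1} and \ref{le2}, followed by \eqref{low}, give
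\begin{align}\label{unif}
\int_0^{T'}\|\sigma\|_{L^\infty}\dif t\le C,\qquad v,\theta\ge c_*>0\quad\text{on }[0,T'].
\end{align}
Choose $c^*>1$ so large that $v+\theta\le Ch$ whenever $\max\{v,\theta\}>c^*$. Let $\mathcal O=[c_*,c^*]^2$. We estimate the integrand of \eqref{rel}, recalling that $\Xi=0$.

Where $(v,\theta)\in\mathcal O$, \eqref{ess} and Young's inequality give
\[
\Gamma-\tau\Theta Q_t(q-Q)\le Ch+C\tau^2.
\]

Elsewhere we have $1\le v+\theta\le Ch$. In \eqref{Gam} we drop the negative term with $u_x^2$ and use
\[
\mu|u_x|\le v\|\sigma\|_{L^\infty}+R\theta.
\]
By \eqref{unif}, all remaining terms of $\Gamma$ except the last are then at most $C(1+\|\sigma\|_{L^\infty})(v+\theta)$. The last term equals
\[
-\Big(\frac{\Theta_x}\theta+\frac{\Theta vQ}{\kappa(\theta)\theta^2}\Big)(q-Q)-\frac{\Theta v}{\kappa(\theta)\theta^2}(q-Q)^2.
\]
By Young's inequality and the two growth conditions on $\kappa$, it is at most
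\[
C\Big(\frac{\kappa(\theta)}v+\frac v{\kappa(\theta)\theta^2}\Big)\le C(v+\theta).
\]
In the same region, $\tau|\Theta Q_t(q-Q)|\le C\tau(q-Q)^2+C\le Ch$.

Since $\mathcal H(0)\le C\tau^2$, we conclude that
\[
\mathcal H(t)\le C\tau^2+C\int_0^t(1+\|\sigma\|_{L^\infty})\mathcal H\dif t',\qquad t\le T'.
\]
Gronwall's inequality and \eqref{unif} give $\mathcal H\le C\tau^2$ on $[0,T']$. In particular, $\|q-Q\|^2\le C\tau<1$ for small $\tau$, which forces $T'=T$. The bounds for $u-U$ and $q-Q$ follow directly. The bound for $(v-V,\theta-\Theta)$ follows from $|v-V|+|\theta-\Theta|\le C(\sqrt h+h)$. \qed

\end{document}
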